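\documentclass[12pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\ka}{\Bbbk}
\newcommand{\kka}{\overline{\Bbbk}}
\newcommand{\XX}{\overline{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Char}{\operatorname{char}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\title{An isogeny theorem for minimal cubic surfaces over finite fields}
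\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an analogue of Tate's isogeny theorem for minimal cubic surfaces. Over every finite field, two such surfaces have the same zeta function if and only if each of them dominates the other by a rational map of degree prime to~$3$. Over every sufficiently large finite field, this holds if and only if one of them dominates the other by a rational map of degree prime to~$6$. The maps are built from Jacobians of Halphen pencils.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth cubic surface over a finite field $\F_q$. The Frobenius element acts on $\Pic(\XX)$ by an element $w$ of the Weyl group $W(E_6)$, and the zeta function of $X$ is
$$
Z_X(t)=\frac{1}{(1-t)\det(1-qtw)(1-q^2t)}.
$$
The $25$ conjugacy classes $c_1,\dots,c_{25}$ of $W(E_6)$ have distinct characteristic polynomials. So the zeta function carries the same information as the class of $w$, which is called the \emph{type} of $X$. The surface is minimal exactly for five types (see \cite{SD}, \cite[IV.9]{Man74}). For these the characteristic polynomial of $w$ on $K_X^\perp$ is the following product of cyclotomic polynomials:
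\begin{itemize}
\item[$(c_{11})$] $\Phi_3^3$;
\item[$(c_{12})$] $\Phi_3\Phi_6^2$;
\item[$(c_{13})$] $\Phi_3\Phi_{12}$;
\item[$(c_{14})$] $\Phi_9$;
\item[$(c_{10})$] $\Phi_2^2\Phi_3\Phi_6$.
\end{itemize}

For abelian varieties the classification by zeta functions has two halves. Honda's theorem says which zeta functions occur. Tate's theorem \cite{Tate} says that two abelian varieties have the same zeta function if and only if they are isogenous.

For cubic surfaces the first half is complete. Swinnerton-Dyer \cite{SD10} realized the type $(c_{11})$ over every finite field, and Banwait, Fit\'e and Loughran \cite{BFL} realized all types for large~$q$. Rybakov and Trepalin \cite{RT} constructed the minimal types under mild conditions on $q$, and Loughran and Trepalin \cite{LT} settled the remaining cases. The same problem is now solved for del Pezzo surfaces of all degrees, the last case being due to Karras \cite{Kar}.

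This paper is about the second half: what geometric relation does the equality $Z_X=Z_Y$ express? It is not birational equivalence. By the theorem of Segre and Manin, birational minimal cubic surfaces are isomorphic \cite[Chapter V]{Man74}, while the number of surfaces of each type grows like $q^4$. Nor is it the existence of dominant rational maps. All smooth cubic surfaces over $\F_q$ are unirational \cite{Kol02}, so any of them dominates any other. The answer lies in the degrees of these maps.

\begin{theorem}\label{MAIN}
Let $X$ and $Y$ be minimal cubic surfaces over an arbitrary finite field~$\F_q$. Then $Z_X=Z_Y$ if and only if there are dominant rational maps $X\dashrightarrow Y$ and $Y\dashrightarrow X$ over $\F_q$ whose degrees are prime to $3$.
\end{theorem}

Over large fields we control the degree at the other primes too. Call a prime $\ell$ \emph{admissible} for a field $\ka$ if $\ell\geqslant5$ and $\ell\neq\Char\ka$, with the extra requirement that $\ell=5$ when $\Char\ka=2$. For every field one of the primes $5$ and $7$ is admissible.

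\begin{theorem}\label{LARGE}
\begin{enumerate}
\item For every prime $\ell\geqslant5$ there is a constant $q_0(\ell)$ with the following property. Let $q\geqslant q_0(\ell)$, let $\ell$ be admissible for $\F_q$, and let $X$ and $Y$ be smooth cubic surfaces over $\F_q$ with $Z_X=Z_Y$. Then there is a dominant rational map $X\dashrightarrow Y$ over $\F_q$ whose degree is a power of $\ell$.
\item Let $X$ and $Y$ be minimal cubic surfaces over any finite field. If there is a dominant rational map $X\dashrightarrow Y$ of degree prime to $6$, then $Z_X=Z_Y$.
\end{enumerate}
\end{theorem}

We do not compute $q_0(\ell)$, and we do not know whether Theorem \ref{MAIN} remains true for small $q$ with $3$ replaced by $6$.

Our method is to lift isogenies of elliptic curves to cubic surfaces. A cubic surface with a smooth plane section is determined by an elliptic curve $E$ and a homomorphism $\lambda$ from the lattice $E_6$ to $E$. Let $P\in E$ be a rational point of order $\ell$, and let $\varphi\colon E\to E/\langle P\rangle$ be the quotient map. The point $P$ gives a Halphen pencil on the surface. The Jacobian of this pencil is birational to the cubic surface given by $(E/\langle P\rangle,\varphi\lambda)$, and so we get a map of degree $\ell^2$ between two cubic surfaces of the same type. Then we choose another plane section and repeat. The main step is to show that the chains of such maps joining two given surfaces contain a geometrically irreducible family defined over the ground field.

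Jacobians of Halphen pencils are classical (see \cite[Chapter V]{CD}), and the isogeny between the multiple fibre and the corresponding fibre of the Jacobian is noted, for example, in \cite{DLPU}. The closest earlier construction is that of Cheltsov, Loginov, Orlov and Prokhorov \cite{CLOP}. Following Dolgachev and Gross, they map a del Pezzo surface to the Jacobian of an anticanonical pencil, and obtain unirational del Pezzo surfaces of degree $1$. We use a multiple fibre in order to keep the type and change the moduli.

The paper is organized as follows.

In Section 2 we recall markings and periods of cubic surfaces, and study the action of rational maps on Galois cohomology. This gives the implications from maps to zeta functions in both theorems.

In Section 3 we compute the monodromy of plane sections, and define a correspondence on the moduli space of marked cubic surfaces.

In Section 4 we attach a map of degree $\ell^2$ to a rational point of this correspondence.

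In Section 5 we iterate the correspondence. We obtain an isogeny theorem over pseudo algebraically closed fields, and deduce Theorem \ref{LARGE}(1).

In Section 6 we descend to arbitrary finite fields for the types $(c_{11})$--$(c_{14})$. In Section 7 we treat the type $(c_{10})$ and finish the proof of Theorem \ref{MAIN}.

The appendix lists the types of the powers of the five minimal classes.

\begin{notation}
All cubic surfaces are smooth. The field $\ka$ is perfect, $\XX=X\otimes\kka$, and $\Omega$ is an algebraically closed field. The degree of a rational map of surfaces is the degree of the extension of function fields, or zero if the map is not dominant. A perfect field is \emph{pseudo algebraically closed} (PAC) if every geometrically irreducible variety over it has a rational point.
\end{notation}

\section{Cubic surfaces}

\subsection{Markings and periods}
Let $I$ be the lattice with orthogonal basis $h,e_1,\dots,e_6$, where $h^2=1$ and $e_i^2=-1$. Put $K=-3h+\sum e_i$ and $\Lambda=K^\perp$. The \emph{roots} are the vectors of $\Lambda$ with square $-2$. Up to sign they are
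$$
e_i-e_j,\qquad h-e_i-e_j-e_k,\qquad 2h-\sum e_i .
$$
The group $W=W(E_6)$ consists of the isometries of $I$ fixing $K$.

A \emph{marking} of a cubic surface $S$ over $\Omega$ is an isometry $I\to\Pic(S)$ taking $K$ to $K_S$. It presents $S$ as the blowup of six points $p_1,\dots,p_6\in\Pro^2$ in general position. We put $p_1,\dots,p_4$ in the standard position. Then marked cubic surfaces have a fine moduli space $M$, which is open in $\Pro^2\times\Pro^2$. The group $W$ acts on $M$ by changing the marking.

Let $\rho\colon\Gal(\kka/\ka)\to W$ be a continuous homomorphism. A \emph{surface of type $\rho$} is a cubic surface $X$ over $\ka$ with a marking of $\XX$ under which the Galois group acts through $\rho$. Marked surfaces have no automorphisms, and $-K_X$ is ample. So by Galois descent the surfaces of type $\rho$ are the $\ka$-points of the twist $M_\rho$ of $M$.

Let $N$ be the variety of pairs $(S,C)$, where $S\in M$ and $C\subset S$ is a smooth plane section. It is open in a $\Pro^3$-bundle over $M$. The \emph{period} of $(S,C)$ is the restriction homomorphism $\lambda\colon\Lambda\to\Pic^0(C)$. A homomorphism from $\Lambda$ to an elliptic curve is called \emph{regular} if it kills no root. The following lemma is classical.

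\begin{lemma}\label{torelli}
The map $(S,C)\mapsto(\Pic^0(C),\lambda)$ is a bijection from $N(\Omega)$ to the set of isomorphism classes of pairs $(E,\lambda)$, where $E$ is an elliptic curve and $\lambda\colon\Lambda\to E$ is regular. The inverse construction works in families.
\end{lemma}

\begin{proof}
The curve $C$ maps isomorphically onto a plane cubic through $p_1,\dots,p_6$. Identify $C$ with $E=\Pic^0(C)$ by taking $p_6$ as the origin. Then
$$
p_i=\lambda(e_i-e_6),\qquad \OO_{\Pro^2}(1)|_C=\OO_C(3p_6)\otimes\lambda(h-3e_6).
$$
These formulas recover the plane cubic and the six points, and they make sense for any family of pairs $(E,\lambda)$. The vanishing of $\lambda$ on a root means that two of the points coincide, or three lie on a line, or six lie on a conic.
\end{proof}

Denote by $S(E,\lambda)$ the marked surface corresponding to $(E,\lambda)$. For fixed $E$ we get a rational map
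$$
\pi_E\colon A_E=\Hom(\Lambda,E)\dashrightarrow M,\qquad \lambda\mapsto S(E,\lambda),
$$
from the abelian variety $A_E\cong E^6$.

\begin{lemma}\label{dominant}
The map $\pi_E$ is dominant for every $E$.
\end{lemma}

\begin{proof}
Six general points are base points of a general pencil of plane cubics. The singular members of this pencil are nodal, so the $j$-invariant takes every finite value on a smooth member.
\end{proof}

\subsection{Rational maps and cohomology}
For a smooth projective geometrically rational surface $X$ over $\ka$ put $B(X)=H^1(\ka,\Pic(\XX))$. Let $f\colon X\dashrightarrow Y$ be a rational map of such surfaces, not necessarily dominant. Resolve it by a sequence of blowups $R\to X$. The module $\Pic(\overline R)$ is the direct sum of $\Pic(\XX)$ and a permutation module, so $B(R)=B(X)$. We get homomorphisms
$$
f^*\colon B(Y)\to B(X),\qquad f_*\colon B(X)\to B(Y),
$$
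which are compatible with composition of dominant maps. The projection formula gives $f_*f^*=\deg f$.

\begin{lemma}\label{maps}
Let $\ka$ be algebraic over a finite field, and let $X$ and $Y$ be cubic surfaces over $\ka$. Let $f\colon X\dashrightarrow Y$ be a rational map and $r$ a prime.
\begin{enumerate}
\item If $r\nmid\deg f$, then $f^*$ is injective on the $r$-primary part of $B(Y)$.
\item If $f^*$ is an isomorphism and $r$ divides $|B(Y)|$, then $r\nmid\deg f$. In particular, $f$ is dominant.
\item Suppose that a line over $\ka(X)$, not contained in $Y$, cuts out the cycle $f_1+f_2+f_3$ with $f_i\in Y(\ka(X))$. Then $f_1^*+f_2^*+f_3^*=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) follows from $f_*f^*=\deg f$.

For (2), note that the Galois group acts on $\Pic(\overline R)$ and $\Pic(\overline Y)$ through a finite cyclic group $G$. Both lattices are self-dual, and $f_*$ is adjoint to $f^*$. For a $G$-lattice $U$ the group $H^1(G,U)$ is naturally dual to $\widehat H^{-1}(G,U^\vee)\cong H^1(G,U^\vee)$. Hence $f_*$ is an isomorphism on cohomology, and so is multiplication by $\deg f$ on $B(Y)$.

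For (3), we have $\Br(\ka)=H^3(\ka,\kka^*)=0$. The Hochschild--Serre spectral sequence therefore gives $B(Y)=\Br(Y)$ and $B(X)=\Br(X)\subset\Br(\ka(X))$. Under these identifications $f_i^*$ is evaluation at the point $f_i$. Evaluation of Brauer classes on zero-cycles respects rational equivalence \cite[Section 6.4]{CTS}. The cycle $f_1+f_2+f_3$ is rationally equivalent to a cycle defined over $\ka$, and on such a cycle the value lies in $\Br(\ka)=0$.
\end{proof}

For $w\in W$ put $b(w)=|H^1(\langle w\rangle,I)|$. If the Frobenius element of $X$ over $\F_q$ is $w$, then $|B(X\otimes\F_{q^n})|=b(w^n)$.

\begin{lemma}\label{orders}
For the types $c_{11}$, $c_{12}$, $c_{13}$, $c_{14}$, $c_{10}$ the number $b(w)$ equals $9$, $1$, $1$, $1$, $4$ respectively. For the type $c_9$ it equals $1$. For the types $c_3$ and $c_4$ it is a power of $2$, and for $c_3$ it is greater than $1$.
\end{lemma}

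\begin{proof}
In the first five cases $\Lambda^w=0$, so the kernel of the norm map on $I$ is $\Lambda$. Since $I/\Z K=\Lambda^\vee$, we get
$$
b(w)=[\Lambda:(1-w)\Lambda^\vee]=\tfrac13\det(1-w\,|\,\Lambda).
$$
This gives the stated values. An element of type $c_9$ is conjugate to the permutation $(123)(456)$ of the vectors $e_i$, so $I$ is a permutation module for it.

Elements of types $c_3$ and $c_4$ have orders $2$ and $4$. A lattice with an involution is a direct sum of trivial, sign and regular modules. For the type $c_3$ the eigenvalues $-1$ and $1$ have multiplicities $4$ and $3$ on $I$. Hence a sign module occurs, and $b(w)>1$.
\end{proof}

\begin{proposition}\label{converse}
Let $X$ and $Y$ be minimal cubic surfaces over $\F_q$. Suppose that there are rational maps $X\dashrightarrow Y$ and $Y\dashrightarrow X$ of degrees prime to $3$, or that there is a rational map $X\dashrightarrow Y$ of degree prime to $6$. Then $Z_X=Z_Y$.
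\end{proposition}

\begin{proof}
Let $v$ and $w$ be the Frobenius elements of $X$ and $Y$. We apply Lemma \ref{maps}(1) over $\F_{q^n}$, together with Lemma \ref{orders} and Table \ref{table1}.

Under the first assumption, $v^n$ has type $c_{11}$ if and only if $w^n$ does, for each $n$ in the table. The positions of $c_{11}$ distinguish the five rows.

Under the second assumption, each of the primes $2$ and $3$ divides $b(v^n)$ whenever it divides $b(w^n)$. If $Y$ has type $(c_{11})$ or $(c_{10})$, then $n=1$ shows that $X$ has the same type. For $(c_{14})$ we use $n=3$, and for $(c_{13})$ we use $n=6$. For $(c_{12})$, the value $n=2$ shows that $X$ has type $(c_{11})$ or $(c_{12})$, and $n=3$ excludes $(c_{11})$.
\end{proof}

This proves Theorem \ref{LARGE}(2) and one implication of Theorem \ref{MAIN}.

\section{Plane sections of cubic surfaces}

In Sections 3--5 we fix a prime $\ell$ that is admissible for the ground field.

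Let $S$ be a marked cubic surface over $\Omega$, and let $F$ be the function field of the dual space $\check\Pro^3$. Let $E$ be the Jacobian of the generic plane section, and let $\lambda\colon\Lambda\to E(F)$ be its period. Denote by $G\subset\mathrm{SL}_2(\F_\ell)$ the image of the absolute Galois group of $F$ acting on $E[\ell]$.

\begin{lemma}\label{monodromy}
\begin{enumerate}
\item The maps $\Lambda\to E(F)$ and $\Lambda/\ell\Lambda\to E(F)/\ell E(F)$ are injective.
\item The group $G$ contains $-1$, is absolutely irreducible, and is transitive on $E[\ell]\setminus\{0\}$.
\item The Galois group of $F$ is transitive on the pairs $(Q,\mu)$, where $Q\in E[\ell]\setminus\{0\}$ and $\mu\colon\Lambda\to E(\overline F)$ is a homomorphism with $\ell\mu=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generic pencil of planes gives an embedding $F\subset\Omega_1(u)$, where $\Omega_1$ is algebraically closed. Blowing up its three base points we get a rational elliptic surface $J$ over $\Omega_1$ with exceptional sections $e_7,e_8,e_9$. The planes that contain a line of $S$ form a set of codimension $2$, so all fibres of $J$ are integral. Therefore
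$$
E(\Omega_1(u))\cong K_J^\perp/\Z K_J\cong\langle K_J,e_9\rangle^\perp .
$$
The sublattice $\Lambda=\langle K_J,e_7,e_8,e_9\rangle^\perp$ is primitive in this lattice. This proves (1).

To prove (2), assume first that $j(E)$ is not constant. On the pencil, the poles of $j$ correspond to fibres of type $\mathrm I_1$. By Tate's uniformization, inertia at such a fibre acts on $E[\ell]$ by transvections with fixed line $\mu_\ell$. Suppose that $G$ has an invariant line, and let $E'$ be the quotient of $E$ by it. At each pole this line is $\mu_\ell$. So $j(E')$ has the same poles as $j(E)$, with orders multiplied by $\ell$. But these two functions have equal degrees, being pulled back from two functions of degree $\ell+1$ on $X_0(\ell)$. This contradiction shows that $G$ is irreducible. Since it contains a transvection, $G=\mathrm{SL}_2(\F_\ell)$.

Now let $j(E)$ be constant. By a theorem of Beauville \cite{Bea}, the only cubic surface all of whose smooth plane sections are isomorphic is the Fermat surface in characteristic $2$. Thus $\ell=5$, and $S$ can be given by the equation $y^2z+yz^2=x^2v+xv^2$. Its section by the plane $v=ax+c^2z$ is isomorphic to the curve
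\begin{equation}\label{fermat}
y^2+y=(a+a^2)x^3+(c+c^4)x .
\end{equation}
So $E$ is a twist of the curve $E_0\colon y^2+y=x^3$, and $G\subset\Aut(E_0)\cong\mathrm{SL}_2(\F_3)$. Up to conjugation, $G$ contains the monodromy group of any subfamily of smooth sections.

For $c=0$ and variable $a$ the family \eqref{fermat} is a nontrivial cubic twist, so $G$ has an element of order $3$. For fixed general $a$ and variable $c$ it takes the form $y^2+y=x^3+d(c+c^4)x$ with a constant $d\notin\F_4$. This curve is identified with $E_0$ by substitutions $x\mapsto x+s^2$, $y\mapsto y+sx+r$, where
$$
s^4+s=d(c^4+c).
$$
Its monodromy therefore lies in the quaternion subgroup of $\Aut(E_0)$, and lies in $\{\pm1\}$ only if $s\in\Omega(c)$. In that case $s$ would be a linear polynomial, whose leading coefficient $s_1$ satisfies $s_1^4=d=s_1$. This is impossible, so $G$ has an element of order $4$.

It follows that $G=\Aut(E_0)$. For $1\neq g\in G$ the isogeny $1-g$ has degree at most $4$. Hence $G$ acts freely, and thus transitively, on the $24$ points of order $5$. It is nonabelian of order prime to $5$, so it is absolutely irreducible. This proves (2).

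For (3) we use the Kummer theory argument of Bashmakov and Ribet (see \cite{Rib}). Let $F_1=F(E[\ell])$. The Galois group of $F_1$ acts on the solutions of $\ell\mu=\lambda$ by translations, and its image is a $G$-submodule of $\Hom(\Lambda,E[\ell])$. If this submodule is proper, then by absolute irreducibility all its elements vanish on some $\alpha\in\Lambda\setminus\ell\Lambda$. Then $\lambda(\alpha)\in\ell E(F_1)$. Since $-1\in G$, we have $H^1(G,E[\ell])=0$, and so $\lambda(\alpha)\in\ell E(F)$. This contradicts (1). Thus the Galois group of $F_1$ is transitive on the homomorphisms $\mu$, and (3) follows from (2).
\end{proof}

\begin{definition}\label{hecke}
Let $\HH$ be the variety of triples $(S,C,P)$, where $(S,C)\in N$ and $P$ is a point of order $\ell$ on $E=\Pic^0(C)$, such that the period $\lambda$ of $(S,C)$ maps no root into $\langle P\rangle$. Let $\varphi\colon E\to E/\langle P\rangle$ be the quotient map. Define $s,t\colon\HH\to M$ by
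$$
s(S,C,P)=S=S(E,\lambda),\qquad t(S,C,P)=S(E/\langle P\rangle,\varphi\lambda).
$$
\end{definition}

The variety $\HH$ is \'etale over $N$, so it is smooth of dimension $7$. By Lemma \ref{torelli}, the maps $s$ and $t$ are $W$-equivariant morphisms defined over the prime field. We also write points of $\HH$ as triples $(E,\lambda,P)$.

\begin{proposition}\label{fibres}
The morphisms $s$ and $t$ are flat and surjective. All their geometric fibres are irreducible of dimension $3$.
\end{proposition}

\begin{proof}
The morphisms $s$ and $t$ factor through two morphisms $\HH\to N$, which send $(E,\lambda,P)$ to $(E,\lambda)$ and to $(E/\langle P\rangle,\varphi\lambda)$. These are quasi-finite morphisms of smooth varieties of equal dimension, so they are flat. Hence $s$ and $t$ are flat, and every component of $s^{-1}(S)$ or $t^{-1}(S)$ dominates the space of plane sections of $S$. Return to the notation of Lemma \ref{monodromy}. We must show that the geometric points over the generic section $(E,\lambda)$ form one nonempty Galois orbit.

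For $s$ these points are all the elements of $E[\ell]\setminus\{0\}$, because $\lambda$ is injective. They form one orbit by Lemma \ref{monodromy}(2).

For $t$, fix a primitive $\ell$-th root of unity $\zeta\in\Omega$. Given a pair $(Q,\mu)$ as in Lemma \ref{monodromy}(3), let $\psi\colon E\to E/\langle Q\rangle$ be the quotient map. Choose $Q'\in E[\ell]$ whose Weil pairing with $Q$ is $\zeta$. The triple $(E/\langle Q\rangle,\psi\mu,\psi(Q'))$ does not depend on $Q'$, and is a point of $\HH$ over $(E,\lambda)$. Every point $(E_1,\lambda_1,P_1)$ over $(E,\lambda)$ arises in this way: take for $\psi$ the dual of the isogeny $E_1\to E$, and for $\mu$ any lift of $\lambda_1$ along $\psi$. It remains to apply Lemma \ref{monodromy}(3).
\end{proof}

\section{Halphen pencils on cubic surfaces}

A $\ka$-point of the twist $\HH_\rho$ is a surface $S$ of type $\rho$, together with a plane section $C$ and a point $P$ as in Definition \ref{hecke}, both defined over $\ka$. For every algebraic extension $F$ of $\ka$ the marking identifies $B(S\otimes F)$ with $H^1(F,I)$.

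\begin{proposition}\label{move}
Let $\ka$ be a PAC field, and let $z=(S,C,P)\in\HH_\rho(\ka)$. Let $S'$ be the surface of type $\rho$ corresponding to $t(z)$. Then there is a rational map $f\colon S\dashrightarrow S'$ over $\ka$ of degree $\ell^2$. For every algebraic extension $F$ of $\ka$, the map $f^*$ is multiplication by $\ell$ on $H^1(F,I)$.
\end{proposition}

We first construct a Halphen pencil on $S$ and describe its Jacobian.

Given $p_7,p_8\in C(\ka)$, define $p_9\in C(\ka)$ by
$$
\OO_S(-K_S)|_C\otimes\OO_C(-p_7-p_8-p_9)\cong P .
$$
For general $(p_7,p_8)$ the three points are distinct. Let $T$ be their blowup, with exceptional curves $e_7,e_8,e_9$. We write $C$ also for the proper transform of $C$. Then $C\sim-K_T$ and $\OO_T(C)|_C\cong P$. There are orthogonal decompositions
$$
\Pic(\overline T)=\langle K_T,e_9\rangle\oplus\Lambda_8,\qquad K_T^\perp=\Z K_T\oplus\Lambda_8,
$$
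where $\Lambda_8\supset\Lambda$ is a lattice of type $E_8$. Restriction to $C$ extends the period to a homomorphism $\lambda\colon K_T^\perp\to E=\Pic^0(C)$.

A root $\beta\in\Lambda_8\setminus\Lambda$ has the form $D+n_7e_7+n_8e_8$, where $D\in I$ and $(n_7,n_8)\neq(0,0)$. So $\lambda(\beta)$ is a nonconstant function of $(p_7,p_8)$. As $\ka$ is PAC and $z\in\HH$, we may choose $p_7$ and $p_8$ so that
\begin{equation}\label{unnodal}
\lambda(\beta)\notin\langle P\rangle\quad\text{for every root }\beta\in\Lambda_8 .
\end{equation}

\begin{lemma}\label{pencil}
The linear system $|\ell C|$ defines a genus one fibration $T\to\Pro^1$. All its geometric fibres other than $\ell C$ are integral.
\end{lemma}

\begin{proof}
Consider the exact sequences
$$
0\to\OO_T((i-1)C)\to\OO_T(iC)\to P^{\otimes i}\to0 .
$$
For $0<i<\ell$ the last sheaf has no cohomology, so $h^0(iC)=1$ and $h^1(iC)=0$. For $i=\ell$ we get $h^0(\ell C)=2$ and a section with no zeros on $C$. So $|\ell C|$ is a pencil without base points. The same vanishing gives $h^0(\OO_{\ell C})=1$, so the fibres are connected.

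Let $D$ be a component of another fibre. Then $D\in K_T^\perp$ and $\lambda(D)=0$. If this fibre is reducible, then $D^2=-2$. So $D=\beta+nK_T$ for a root $\beta\in\Lambda_8$, and $\lambda(\beta)\in\langle P\rangle$, contrary to \eqref{unnodal}. If the fibre is $mD$ with $m>1$, then $m=\ell$ and $D\sim C$, because $K_T$ is primitive. Then $\lambda(D)=P\neq0$, which is again a contradiction.
\end{proof}

Let $\ell C$ lie over $0\in\Pro^1$. Denote the generic fibre by $T_\eta$. A class $\beta\in K_T^\perp$ defines a point $\sigma_\beta$ of its Jacobian over $\kka(\Pro^1)$.

\begin{lemma}\label{reduction}
The curve $T_\eta$ is smooth, and its Jacobian has good reduction at $0$. Over $\kka$ the special fibre is $E/\langle P\rangle$, and $\sigma_\beta$ specializes to $\varphi\lambda(\beta)$.
\end{lemma}

\begin{proof}
We work over $\kka[[u]]$, where $u$ is a parameter at $0$. Let $T'$ be the normalization of the base change $u=v^\ell$. Locally on $T$ the function $u$ is a unit times the $\ell$-th power of an equation of $C$. Therefore $T'\to T$ is an \'etale $\mu_\ell$-cover, and the fibre of $T'$ over $v=0$ is the connected \'etale cover $C'\to C$ defined by $P$. So $T'$ is smooth over $\kka[[v]]$, and $T_\eta$ is smooth.

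The group $\mu_\ell$ acts freely on the genus one curve $C'$, hence by translations, hence trivially on $\Pic^0(C')$. By the N\'eron--Ogg--Shafarevich criterion the Jacobian of $T_\eta$ has good reduction already over $\kka[[u]]$, with special fibre $\Pic^0(C')$. The point $\sigma_\beta$ specializes to the pullback of $\lambda(\beta)$ to $C'$. The pullback map $E\to\Pic^0(C')$ is an isogeny of degree $\ell$ with kernel $\langle P\rangle$.
\end{proof}

Let $J\to\Pro^1$ be the relatively minimal model over $\ka$ of the Jacobian of $T_\eta$, and let $O$ be its zero section. The Jacobian of a genus one fibration on a rational surface is again a rational surface \cite[Proposition 5.6.1]{CD}. So $\overline J$ is rational, and $-K_J$ is the class of a fibre. Away from $0$ the fibration $T$ has sections \'etale locally, so there it is \'etale locally isomorphic to $J$. By Lemmas \ref{pencil} and \ref{reduction}, all geometric fibres of $J$ are integral.

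\begin{lemma}\label{theta}
There is a Galois equivariant isometry $\theta\colon\Pic(\overline T)\to\Pic(\overline J)$ with $\theta(K_T)=K_J$ and $\theta(e_9)=O$, such that for $\beta\in\Lambda_8$ the class $\theta(\beta)$ restricts to $\sigma_\beta-O$ on the generic fibre.
\end{lemma}

\begin{proof}
On both $\overline T$ and $\overline J$ the classes of vertical divisors are the multiples of the canonical class. By Tsen's theorem every point of the Jacobian over $\kka(\Pro^1)$ comes from a divisor. So restriction to the generic fibre identifies both $\Lambda_8$ and $\langle K_J,O\rangle^\perp$ with the Mordell--Weil group of $\overline J$. This defines $\theta$ on $\Lambda_8$, and we extend it by the stated formulas. It is a Galois equivariant isomorphism.

It remains to check that $\theta(\beta)^2=\beta^2$ for $\beta\in\Lambda_8$. Pass to a finite cover of $\Pro^1_{\kka}$ over which $T_\eta$ has a point $x_0$. The map $x\mapsto x-x_0$ identifies the generic fibres. So there is a smooth fibred surface that maps to $\overline T$ and to $\overline J$ with the same degree. On it, the pullbacks of $\beta$ and $\theta(\beta)$ differ by a vertical divisor, and both are orthogonal to all vertical curves. Hence their squares are equal.
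\end{proof}

\begin{proof}[Proof of Proposition \ref{move}]
For $i=7,8,9$ the class $\theta(e_i)$ has square $-1$ and degree $1$ on the fibres. It is effective by the Riemann--Roch theorem, so it is the sum of a section and $n\geqslant0$ fibres. Sections have square $-1$, so $n=0$. We obtain three disjoint sections of $J$ defined over $\ka$.

Let $J\to S''$ be their contraction. Then $K_{S''}^2=3$. The pullback of $-K_{S''}$ is the sum of a fibre and the three sections, and it is positive on every other curve. So $S''$ is a cubic surface, and $\theta|_I$ makes it a surface of type $\rho$. The fibre of $J$ over $0$ maps isomorphically onto a plane section of $S''$. By Lemmas \ref{reduction} and \ref{theta} its period is $\varphi\lambda\colon\Lambda\to E/\langle P\rangle$. Thus $S''$ and $S'$ give the same point of $M_\rho(\ka)$ by Lemma \ref{torelli}, and $S''\cong S'$.

The divisor $e_9$ has degree $\ell$ on $T_\eta$. The formula $x\mapsto\ell x-e_9|_{T_\eta}$ defines a rational map $g\colon T\dashrightarrow J$ over $\ka$. On the geometric generic fibre it is multiplication by $\ell$ followed by a translation. So $g$ induces a map $f\colon S\dashrightarrow S'$ of degree $\ell^2$.

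For $\alpha\in\Lambda$ the classes $g^*\theta(\alpha)$ and $\ell\alpha$ agree on the generic fibre. Hence $g^*\theta(\alpha)=\ell\alpha+n(\alpha)K_T$, where $n\colon\Lambda\to\Z$ is a Galois invariant homomorphism. Since $H^1(F,\Z)=0$, the second term acts as zero on $H^1$. As $I/\Lambda\cong\Z$, the same vanishing shows that $H^1(F,\Lambda)\to H^1(F,I)$ is surjective. So $f^*$ is multiplication by $\ell$.
\end{proof}

\section{Chains of isogenies}

\subsection{Density}
We work over $\Omega$. A \emph{chain} of length $n$ from $x$ to $y$ is a sequence $z_1,\dots,z_n$ of points of $\HH$ such that $s(z_1)=x$, $t(z_i)=s(z_{i+1})$ and $t(z_n)=y$. Let $\HH_n(x)$ be the variety of chains of length $n$ that start at $x$, and let $\HH^n(y)$ be the variety of those that end at $y$. Each of them maps to $M$ by the free end of the chain.

By Proposition \ref{fibres}, the projections $\HH_{n+1}(x)\to\HH_n(x)$ and $\HH^{n+1}(y)\to\HH^n(y)$ are open and have irreducible fibres. So all these varieties are irreducible. For the same reason, if $V\subset M$ is closed and irreducible, then $s^{-1}(V)$ and $t^{-1}(V)$ are irreducible of dimension $\dim V+3$.

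Let $V^+$ be the closure of $t(s^{-1}(V))$. Since $s^{-1}(V)\subset t^{-1}(V^+)$, we have $\dim V^+\geqslant\dim V$. If equality holds, then $s^{-1}(V)=t^{-1}(V^+)$. The closure $V^-$ of $s(t^{-1}(V))$ has the symmetric properties.

\begin{lemma}\label{forward}
There is $n_0$ such that $\HH_n(x)\to M$ is dominant for all $x\in M$ and all $n\geqslant n_0$.
\end{lemma}

\begin{proof}
The points $x$ for which $\HH_n(x)\to M$ is dominant form a constructible set, and these sets increase with $n$. The constructible topology on $M$ is compact. So it suffices to find a suitable $n$ for each geometric point $x$ separately. We may assume that $x\in M(\Omega)$ and that $\Omega$ is uncountable.

Put $V_0=\{x\}$ and $V_{n+1}=V_n^+$. Then $V_n$ is the closure of the image of $\HH_n(x)$. The dimensions stabilize, so for some $m$ we have
\begin{equation}\label{stable}
s^{-1}(V_n)=t^{-1}(V_{n+1})\quad\text{for all }n\geqslant m .
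\end{equation}
Let $E$ be an elliptic curve, and let $\mu\colon\Lambda\to E(\Omega)$ be injective. Then $(E,\mu,P)\in\HH$ for every $P$ of order $\ell$, and $\varphi\mu$ is again injective. Multiplication by $\ell$ is a composition of two isogenies of degree $\ell$. Therefore \eqref{stable} gives, for all $r\geqslant0$,
$$
S(E,\mu)\in V_m\iff S(E,\ell^r\mu)\in V_{m+2r}.
$$

Take $S\in V_m$. By Lemma \ref{monodromy}(1), a very general plane section of $S$ has an injective period $\lambda\colon\Lambda\to E(\Omega)$. If $\tau\in A_E[\ell^r]$, then $\lambda+\tau$ is injective and $\ell^r(\lambda+\tau)=\ell^r\lambda$. So $S(E,\lambda+\tau)\in V_m$. The points of $\ell$-power order are dense in $A_E$, and $\pi_E$ is dominant by Lemma \ref{dominant}. Hence $V_m=M$.
\end{proof}

\begin{lemma}\label{backward}
For every $y\in M(\Omega)$ the map $\HH^n(y)\to M$ is dominant for all large $n$.
\end{lemma}

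\begin{proof}
Put $U_0=\{y\}$ and $U_{n+1}=U_n^-$. For some $m$ we have $t^{-1}(U_n)=s^{-1}(U_{n+1})$ for all $n\geqslant m$. For these $n$ we get $U_{n+1}^+=U_n$. So $U_m$ is obtained from $U_{m+n_0}$ by applying the operation $V\mapsto V^+$ exactly $n_0$ times. By Lemma \ref{forward} we have $U_m=M$.
\end{proof}

\subsection{Irreducibility}
Let $\Omega_1$ be the separable closure of the rational function field $\Omega(j)$. In this subsection $E$ is an elliptic curve over $\Omega_1$ with invariant $j$. The varieties $N$ and $\HH$ are irreducible of dimension $7$. A count of transcendence degrees shows that $(E,\lambda)$ lies over the generic point of $N$ if and only if $\lambda$ lies over the generic point of $A_E$. In this case every triple $(E,\lambda,P)$ lies over the generic point of $\HH$. The same holds for the curves isogenous to $E$.

A finite separable extension $L$ of $\Omega(M)$ pulls back to an \'etale algebra $\pi_E^*L$ over the function field of $A_E$.

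\begin{lemma}\label{unramified}
If $\pi_E^*L$ is unramified along every prime divisor of $A_E$, then $L=\Omega(M)$.
\end{lemma}

\begin{proof}
The variety $\Pro^2\times\Pro^2\supset M$ is simply connected. By purity of the branch locus it suffices to show that $L$ is unramified along every prime divisor $D\subset\Pro^2\times\Pro^2$.

Let $\Pro^5$ be the space of plane cubics through $p_1,\dots,p_4$. The nonintegral ones form a subset of codimension $2$. Put
$$
N^+=\{(C,p_5,p_6)\in\Pro^5\times\Pro^2\times\Pro^2\mid p_5,p_6\in C\}.
$$
The projection $N^+\to\Pro^5$ is flat with fibres $C\times C$. So $N^+$ is irreducible of dimension $7$, and $N$ is open in it. The fibres of $N^+\to\Pro^2\times\Pro^2$ are projective spaces of dimension at least $3$. The preimage of $D$ has dimension at most $6$, so this map is a $\Pro^3$-bundle near the generic point of $D$. Let $D^+\subset N^+$ be the prime divisor that dominates $D$. It suffices to show that the pullback of $L$ is unramified along $D^+$.

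We claim that $D^+$ dominates $\Pro^5$. Otherwise its image is a hypersurface $\Sigma$, and $D^+$ contains $C\times C$ for every integral $C\in\Sigma$. For general $(p_5,p_6)$ there is a pencil of integral cubics through $p_1,\dots,p_6$, and this pencil meets $\Sigma$. Then $D^+$ dominates $\Pro^2\times\Pro^2$, which is false. The claim follows.

Let $\Omega_2$ be the separable closure of $\Omega(\Pro^5)$, and let $C$ be the generic cubic over $\Omega_2$. Embed $\Omega_1$ into $\Omega_2$ so that $j$ goes to $j(C)$, and choose an isomorphism $\Pic^0(C)\cong E\otimes\Omega_2$. The period of $(C,p_5,p_6)$ is defined for all $p_5,p_6\in C$, and gives a morphism $C\times C\to A_E$. It takes the generic point to the generic point.

By purity, $\pi_E^*L$ extends to a finite \'etale cover of $A_E$. Hence the pullback of $L$ extends to a finite \'etale cover of $C\times C$. The extension $\Omega_2/\Omega(\Pro^5)$ is separable, so the pullback of $L$ to $N^+$ is unramified along every prime divisor that dominates $\Pro^5$. This applies to $D^+$.
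\end{proof}

The next proof begins with a stabilization argument, of a kind that is familiar for chains of rational curves (cf.\ \cite{Kol00}).

\begin{proposition}\label{irreducible}
For every $x\in M(\Omega)$ and all large $n$, the generic fibre of $\HH_n(x)\to M$ is geometrically irreducible.
\end{proposition}

\begin{proof}
For $n\geqslant n_0$ let $L_n$ be the separable algebraic closure of $\Omega(M)$ in the function field of $\HH_n(x)$. We must show that $L_n=\Omega(M)$ for large $n$.

The pullbacks $s^*L_n$ and $t^*L_{n+1}$ to $\Omega(\HH)$ are fields, since $s$ and $t$ have geometrically irreducible fibres. Up to nilpotents we have $\HH_{n+1}(x)=\HH_n(x)\times_{M,s}\HH$. So the separable algebraic closure of $\Omega(\HH)$ in the function field of $\HH_{n+1}(x)$ is $s^*L_n$, and this closure contains $t^*L_{n+1}$. Thus the degrees $[L_n:\Omega(M)]$ do not increase. They are eventually constant, and then
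$$
s^*L_n\cong t^*L_{n+1}.
$$

Pull this isomorphism back along $\lambda\mapsto(E,\lambda,P)$. We get $\pi_E^*L_n\cong\varphi^*\pi_{E/\langle P\rangle}^*L_{n+1}$, where $\varphi$ denotes the induced isogeny $A_E\to A_{E/\langle P\rangle}$. The same is true for the curves isogenous to $E$. Composing $2r$ such isogenies, we obtain for all large $n$ and all $r\geqslant0$
$$
\pi_E^*L_n\cong[\ell^r]^*\pi_E^*L_{n+2r}.
$$
So the branch divisor of $\pi_E^*L_n$ is invariant under translation by all points of $\ell$-power order. These points are dense in $A_E$, so the branch divisor is empty. By Lemma \ref{unramified} we have $L_n=\Omega(M)$.
\end{proof}

\subsection{PAC fields and large finite fields}

\begin{theorem}\label{PAC}
Let $\ka$ be a perfect PAC field, and let $\ell$ be admissible for $\ka$. Let $X$ and $Y$ be cubic surfaces over $\ka$ of the same type $\rho$. Then for some $n$ there is a rational map $f\colon X\dashrightarrow Y$ over $\ka$ of degree $\ell^{2n}$, such that $f^*$ is multiplication by $\ell^n$ on $H^1(F,I)$ for every algebraic extension $F$ of $\ka$.
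\end{theorem}

\begin{proof}
Let $x,y\in M_\rho(\ka)$ be the corresponding points, and take $\Omega=\kka$. Choose $a$ such that $\HH_a(x)\to M$ has geometrically irreducible generic fibre, and $b$ such that $\HH^b(y)\to M$ is dominant. This is possible by Proposition \ref{irreducible} and Lemma \ref{backward}.

The variety of chains of length $n=a+b$ from $x$ to $y$ is $\HH_a(x)\times_M\HH^b(y)$. Its generic fibre over $M$ is the product of a geometrically irreducible scheme and an irreducible one, so it is irreducible. Hence exactly one component of the variety of chains dominates $M$.

All these varieties and maps are defined over $\ka$ after twisting by $\rho$. The distinguished component is Galois invariant, so it has a $\ka$-point. This is a chain $z_1,\dots,z_n\in\HH_\rho(\ka)$ from $x$ to $y$. We take for $f$ the composition of the $n$ maps given by Proposition \ref{move}.
\end{proof}

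\begin{proof}[Proof of Theorem \ref{LARGE}(1)]
Suppose that there are counterexamples $(X_i,Y_i)$ over fields $\F_{q_i}$ with $q_i\to\infty$. After passing to a subsequence we can mark all these surfaces so that the Frobenius elements act by one and the same $w\in W$.

Let $\ka$ be a nonprincipal ultraproduct of the fields $\F_{q_i}$. By \cite{Ax} it is perfect and PAC, and $\ell$ is admissible for it. The equations of $X_i$ and $Y_i$ define cubic surfaces $X$ and $Y$ over $\ka$. Let $m$ be the order of $w$. The ultraproduct of the fields $\F_{q_i^m}$ is a cyclic extension of $\ka$ of degree $m$, and all lines of $X$ and $Y$ are defined over it. Its Galois group is generated by the ultraproduct of the Frobenius elements, which acts on both sets of lines by $w$. So $X$ and $Y$ have the same type.

Theorem \ref{PAC} gives a map $X\dashrightarrow Y$ of degree $\ell^{2n}$, defined by four forms of some degree $d$. The condition that four forms of degree $d$ define a map of degree $\ell^{2n}$ between two cubic surfaces is constructible over $\Z$. By \L o\'s's theorem such a map $X_i\dashrightarrow Y_i$ exists for infinitely many $i$. This is a contradiction.
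\end{proof}

\section{Cases $(c_{11})$, $(c_{12})$, $(c_{13})$ and $(c_{14})$}

Now let $q$ be arbitrary. We construct a map over a tower of quadratic extensions and descend it by the secant construction. This is a standard way to find rational points on cubic surfaces (see, for example, \cite{CTSD}). Lemma \ref{maps} lets us keep track of the degree modulo $3$.

\begin{proposition}\label{descent}
Let $X$ and $Y$ be cubic surfaces over $\F_q$ of the same type $(c_{11})$, $(c_{12})$, $(c_{13})$ or $(c_{14})$. Then there is a rational map $X\dashrightarrow Y$ over $\F_q$ of degree prime to $3$.
\end{proposition}

\begin{proof}
Mark $X$ and $Y$ so that the Frobenius element acts by the same $w\in W$. Let $\ka_r$ be the extension of $\F_q$ of degree $2^r$, and put $\ka=\bigcup_r\ka_r$. This field is PAC by the Lang--Weil estimates.

Let $F=\ka$ in the first three cases, and let $F$ be the cubic extension of $\ka$ in the case $(c_{14})$. By Table \ref{table1}, the absolute Galois group of $F$ acts on $I$ through a group generated by an element of type $c_{11}$. So the group
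$$
B=B(X\otimes F)=B(Y\otimes F)=H^1(F,I)
$$
has order $9$ and exponent $3$. Call a rational map $f\colon X\otimes\ka\dashrightarrow Y\otimes\ka$ \emph{good} if $f^*=\pm1$ on $B$. By Lemma \ref{maps}(2), applied over $F$, a good map is dominant and has degree prime to $3$.

A good map exists by Theorem \ref{PAC}. Let $r$ be minimal such that some good map $f$ is defined over $\ka_r$, and suppose that $r>0$. Choose $\sigma\in\Gal(\overline{\F}_q/\ka_{r-1})$ that is nontrivial on $\ka_r$, and let $f_1$ be the conjugate of $f$ by $\sigma$. Then $f_1\neq f$ by minimality. The element $\sigma$ acts on $B(X\otimes F)$ and $B(Y\otimes F)$ in the same way, so $f_1^*=\sigma f^*\sigma^{-1}=f^*$.

Regard $f$ and $f_1$ as points of $Y(\ka_r(X))$. The line through them is defined over $\ka_{r-1}(X)$. It is not one of the $27$ lines of $Y$, because $f$ is dominant. So it meets $Y$ in a third point $f_2\in Y(\ka_{r-1}(X))$. By Lemma \ref{maps}(3) we have $f_2^*=-2f^*=f^*$ on $B$. Thus $f_2$ is good, contrary to the minimality of $r$. Hence $r=0$.
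\end{proof}

\section{Case $(c_{10})$}

For this type the groups $B(Y\otimes\F_{q^n})$ have no $3$-torsion, so the argument of Section 6 does not control the degree. We use an explicit parametrization instead.

\begin{lemma}\label{four}
Let $Y$ be a cubic surface of type $(c_{10})$ over $\F_q$. Then there is a rational map $\Pro^2\dashrightarrow Y$ over $\F_q$ of degree $4$.
\end{lemma}

\begin{proof}
By \cite[Section 2]{RT} we can mark $Y$ so that $w^2$ permutes the classes $e_i$ in two cycles of length $3$, and $w(h)=5h-2\sum e_i$. So $Y\otimes\F_{q^2}$ is the blowup of $\Pro^2$ at two points of degree $3$. A line over $\F_{q^2}$ contains neither of them, since no three of the six geometric points are collinear. Its preimage is a twisted cubic $C\cong\Pro^1$ of class $h$. The conjugate curve $C'$ has class $w(h)$, and $C\cdot C'=5$.

The Weil restriction $Q$ of $C$ to $\F_q$ is a rational surface, and geometrically $Q=C\times C'$. Let $\Sigma\subset C\times C'$ be the finite set of pairs $(a,b)$ such that $a=b$, or $a$ and $b$ lie on a line of $Y$. Outside $\Sigma$, the third point of intersection of the line $ab$ with $Y$ defines a morphism $\tau\colon Q\setminus\Sigma\to Y$ over $\F_q$.

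Let $y$ be the geometric generic point of $Y$. Its blowup $Y'$ is a del Pezzo surface of degree $2$. Let $\iota$ be the Geiser involution of $Y'$. No pair $(a,b)\in\Sigma$ satisfies $\iota(a)=b$, since otherwise $y$ would lie in the tangent plane at $a$ or on a line of $Y$. Outside $\Sigma$, each of the conditions $\tau(a,b)=y$ and $\iota(a)=b$ defines the subscheme on which $a$, $b$ and $y$ are collinear. So the generic fibre of $\tau$ is isomorphic to $\iota(C)\cap C'$. Since $\iota(C)\sim-3K_{Y'}-C$, the curves $\iota(C)$ and $C'$ are distinct, and
$$
\deg\tau=\iota(C)\cdot C'=9-5=4 .
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN}]
If the two maps exist, then $Z_X=Z_Y$ by Proposition \ref{converse}. Conversely, let $Z_X=Z_Y$, so that $X$ and $Y$ have the same type. By symmetry it suffices to construct a map $X\dashrightarrow Y$ of degree prime to $3$. For the types $(c_{11})$--$(c_{14})$ this is Proposition \ref{descent}.

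Let the type be $(c_{10})$. The surface $X$ has an $\F_q$-point by the Chevalley--Warning theorem. Projection from this point is a map $X\dashrightarrow\Pro^2$ of degree $2$. Its composition with the map of Lemma \ref{four} has degree $8$.
\end{proof}

\appendix

\section{Powers of the minimal classes}

Table \ref{table1} gives the types of the powers of $w$ that are used above. The numbering of the classes is that of \cite{SD} and \cite{RT}. The entries are obtained by raising the eigenvalues to the corresponding power. The nonminimal classes $c_1$, $c_3$, $c_4$ and $c_9$ have characteristic polynomials $\Phi_1^6$, $\Phi_1^2\Phi_2^4$, $\Phi_1^2\Phi_4^2$ and $\Phi_1^2\Phi_3^2$ on $\Lambda$.

\begin{table}[h]
\caption{}\label{table1}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$w$ & Order & $w^2$ & $w^3$ & $w^4$ & $w^6$\\
\hline
$c_{11}$ & $3$ & $c_{11}$ & $c_1$ & $c_{11}$ & $c_1$\\
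\hline
$c_{12}$ & $6$ & $c_{11}$ & $c_3$ & $c_{11}$ & $c_1$\\
\hline
$c_{13}$ & $12$ & $c_{12}$ & $c_4$ & $c_{11}$ & $c_3$\\
\hline
$c_{14}$ & $9$ & $c_{14}$ & $c_{11}$ & $c_{14}$ & $c_{11}$\\
\hline
$c_{10}$ & $6$ & $c_9$ & $c_3$ & $c_9$ & $c_1$\\
\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
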